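\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hod}{\mathrm{Hod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
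\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\title[Components of rank two jump loci]{The components of rank two cohomology jump loci on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold. We list the irreducible components of its rank two cohomology jump loci. Apart from components made of direct sums or of induced local systems, each is the tensor product of a torsion-translated torus of rank one local systems with one of two things: a single local system coming from an abelian scheme, or a component of a fixed-determinant character variety of a Deligne--Mumford curve. The main step rules out tori along which the projective monodromy varies. It uses the Fourier transform on an elliptic curve and the classification of complex reflection groups. The product structure fails in every rank at least three, and in rank two on open surfaces.
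\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold, and
\[M_B(X,r)=\Hom(\pi_1(X),\GL_r)/\!/\GL_r\]
the variety whose points are the semisimple local systems of rank $r$. Write $h^i=\dim H^i$. We study the closed subsets
\[\ol\Sigma^i_k(X,r)=\{\VV\in M_B(X,r)\mid h^i(X,\VV)\geq k\},\]
with their reduced structure. Put $A=M_B(X,1)$. A \emph{torsion coset} is a translate of a subtorus by a point of finite order.

In rank one every component is a torsion coset. After the work of Green--Lazarsfeld \cite{GL91}, this was proved by Simpson \cite{Sim93} for projective $X$ and by Wang \cite{Wan16} in general. For open varieties see Arapura \cite{Ara97} and Budur--Wang \cite{BW15b}. In higher rank, Budur--Wang \cite{BW15a} determined the formal germs of the jump loci.

The closest earlier work is that of Tran \cite{Tra26}, who treats $r=2$ and $X$ projective. He shows that the normalization of a component is a torus, a quotient of a torus by an involution, or an \'etale quotient of $Q^\nu\times T$, where $Q$ is a component of a character variety of a Deligne--Mumford curve and $T$ is a torus. When the projective monodromy is dense and non-rigid, he does not determine which local systems lie on a component normalized by a torus. In particular, the projective monodromy might vary along it, as an algebraic function of the determinant. We show that this never happens, and we remove the projectivity assumption. The outcome is a rank two form of the theorem of Simpson and Wang.

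\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold. Every irreducible component $Z$ of $\ol\Sigma^i_k(X,2)$ has one of the following forms, where $T,T_1,T_2$ are torsion cosets.
\begin{enumerate}
\item $Z=\{\LL_1\oplus\LL_2\mid \LL_j\in T_j\}$, with $T_1,T_2\subseteq A$.
\item $Z=\{p_*\LL\mid\LL\in T\}$, with $p:\widetilde X\to X$ a connected \'etale double cover and $T\subseteq M_B(\widetilde X,1)$.
\item $Z=\{\VV\otimes\LL\mid\LL\in T\}$, with $T\subseteq A$. Here $\VV$ is irreducible, has determinant of finite order, and is a direct summand of $R^1a_*\CC$ for a polarized abelian scheme $a:\sh A\to X$.
\item $Z=\{s^*\WW\otimes\LL\mid \WW\in Q,\ \LL\in T\}$, with $T\subseteq A$. Here $s:X\to\sh Y$ is a holomorphic map to a proper hyperbolic Deligne--Mumford curve, surjective on $\pi_1$, and $Q$ is a positive-dimensional irreducible component of $M_B(\sh Y,2,\det=\epsilon)$, with $\epsilon$ of finite order.
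\end{enumerate}
\end{theorem}

The product structure in (3) and (4) needs both the rank and the compactness hypotheses.

\begin{prop}\label{prop:sharp}
For each $r\geq3$ there is a smooth projective surface $X$, and for $r=2$ a smooth quasi-projective surface $X$, with the following property. Some component of $\ol\Sigma^1_1(X,r)$ contains local systems with Zariski dense projective monodromy, and is not of the form $D\otimes T$ with $T\subseteq A$ and $D$ a subvariety on which the determinant is constant.
\end{prop}

We do not attempt a classification in those two settings.

\subsection{Equivariant tori and reflection groups}
Rescaling Higgs fields defines an action of the circle $S^1$ on character varieties. Most of the paper is spent on the following statement about curves.

\begin{theorem}\label{thm:tori}
Let $Y$ be a compact Riemann surface, $J$ a compact complex torus, and
\[\phi:M_B(J,1)\to M_B(Y,\SL_2)\]
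an $S^1$-equivariant algebraic morphism. If some $\phi(\LL)$ has Zariski dense monodromy, then $\phi$ is constant.
\end{theorem}

On punctured curves such tori do exist, for instance the one studied by Lam--Litt \cite{LL23} on the line minus four points. From a nonconstant $\phi$ we produce an algebraic isomonodromic family of local systems on an elliptic curve, with two moving punctures whose local monodromies are pseudo-reflections. Theorem \ref{thm:refl} shows that such a family has finite monodromy up to twist, and that the two pseudo-reflections cancel at some collision of the punctures. There $\phi(\LL)$ would have nontrivial local monodromy, which is impossible on a compact curve.

The idea of transforming rank two local systems into finite reflection groups is due to Lam--Landesman--Litt \cite{LLL23}, who use middle convolution on the line. The route from unitarity through cohomological rigidity to finiteness follows Landesman--Litt \cite{LL24}.

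\subsection{Outline of the classification}
Section \ref{sec:refl} treats the families on elliptic curves, and Section \ref{sec:tori} proves Theorem \ref{thm:tori}. In Section \ref{sec:class} we follow the plan of \cite{Tra26}: split off the determinant, factor through a curve, and show that a component is either a product or finite over a torus, with \'etale normalization. We reprove these steps in the K\"ahler setting. Theorem \ref{thm:tori} then turns the finite case into a product as well. The torsion statements are deduced from Wang's theorem on auxiliary K\"ahler manifolds. Section \ref{sec:ex} proves Proposition \ref{prop:sharp}.

\section{Preliminaries}

We call a rank two local system \emph{dense} if its monodromy is Zariski dense in $\PGL_2$.

\subsection{The circle action}
A semisimple local system $\VV$ on $X$ has a harmonic metric \cite{Cor88}, which splits its connection as $D_h+\theta+\theta^*$. For $\lambda\in\CC^*$, let $\lambda\cdot\VV$ be the local system of the flat connection $D_h+\lambda^{-1}\theta+\lambda\theta^*$. It depends holomorphically on $\lambda$.

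For $|\lambda|=1$ this is a group action. It commutes with pullbacks, tensor products and determinants, it preserves each $h^i$, and its fixed points are the polarizable complex variations of Hodge structure \cite[Lemma 2.2 and \S4]{Sim92}. It is continuous on $M_B(Y,\SL_2)$ for a compact curve $Y$. On $A$ it is explicit. Let $e(\omega)$ be the local system of the connection $d+\omega$. Each point of $A$ is $u\,e(\xi+\bar\xi)$, with $u$ unitary and $\xi\in H^0(X,\Omega^1)$, and
\[\lambda\cdot u\,e(\xi+\bar\xi)=u\,e(\lambda^{-1}\xi+\lambda\bar\xi).\]

\begin{lemma}\label{lem:orbit}
Let $\Sigma$ be an $S^1$-stable closed subvariety of a product of character varieties. If a point lies on only one irreducible component of $\Sigma$, then its orbit lies in that component.
\end{lemma}

\begin{proof}
The orbit map extends holomorphically to $\CC^*$. By the identity theorem its image lies in one component of $\Sigma$.
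\end{proof}

\subsection{Rank one theory}
The next lemma is a variant of results in \cite{Sim93}.

\begin{lemma}\label{lem:coset}
An irreducible closed $S^1$-stable subvariety $S\subseteq A$ has the form $uN$, where $u$ is unitary and $N$ is a subtorus whose Lie algebra is a Hodge substructure of $H^1(X,\CC)$. In particular $N\simeq M_B(J,1)$ equivariantly for a compact complex torus $J$, and $\dim S$ is even.
\end{lemma}

\begin{proof}
Let $N_\xi$ be the smallest subtorus whose Lie algebra contains $\xi$ and $\bar\xi$. The functions $\exp(\lambda^{-1}c+\lambda\bar c)$, for $c\in\CC$, are linearly independent. Hence the orbit of $u\,e(\xi+\bar\xi)$ has Zariski closure $uN_\xi$. So $S$ is the union, over the countably many subtori $N$, of the closed sets
\[\{\LL\mid \LL N\subseteq S\text{ and }\LL N\text{ contains a unitary point}\}.\]
By Baire's theorem one of them has interior in $S$. Then $S$ is $N$-stable, and $S/N$ has a nonempty open set of unitary points, so it is a point. Thus $S=uN$. If $\xi+\bar\xi\in\Lie N$, then $uN_\xi\subseteq S$, so $\xi\in\Lie N$.
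\end{proof}

\begin{theorem}[\cite{Sim93,Wan16}]\label{thm:wang}
For every compact K\"ahler manifold $X$, the locus $\ol\Sigma^i_k(X,1)$ is a finite union of torsion cosets.
\end{theorem}

We pass to direct summands by the following standard observation.

\begin{lemma}\label{lem:summand}
Let $h=h'+h''$ be a sum of Zariski upper semicontinuous functions $A\to\ZZ_{\geq0}$. Let $T$ be a component of $\{h'\geq k\}$, and $l$ the generic value of $h$ on $T$. Then $T$ is a component of $\{h\geq l\}$.
\end{lemma}

\begin{proof}
Let $T_1\supseteq T$ be a component of $\{h\geq l\}$. The generic values of $h'$ and $h''$ on $T_1$ are at most those on $T$, and their sum is at least $l$. So they are the same as on $T$, and $T_1=T$.
\end{proof}

\subsection{Factorization through orbicurves}

\begin{theorem}[Gromov--Schoen]\label{thm:GS}
Let $K$ be a discretely valued field of characteristic zero and $\rho:\pi_1(X)\to\PGL_2(K)$ a Zariski dense representation. Suppose that $\tr^2/\det$ has negative valuation on some element of the image. Then there is a holomorphic fibration of $X$ over a compact hyperbolic orbicurve such that $\rho$ factors through its orbifold fundamental group.
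\end{theorem}

\begin{proof}
The action on the Bruhat--Tits tree has a hyperbolic element. By density, the minimal invariant subtree is not a line and has no fixed end. Such an action factors through a fibration by \cite{GS92,Sun03}; see \cite[Theorem 25]{Nic21} for this formulation. An element of $\PGL_2(K)$ which fixes three ends is trivial.
\end{proof}

\section{Reflection families on elliptic curves}\label{sec:refl}

Let $E$ be an elliptic curve with flat local coordinate $x$, and $Y$ a smooth projective curve. Let $p_1,p_2:Y\to E$ be maps such that $v=p_2-p_1$ is nonconstant, and let $B_1,B_2\subset Y\times E$ be their graphs. Let $Y^\circ\subset Y$ be a nonempty Zariski open set on which $v$ and $dv$ do not vanish. Projections to $Y$ are denoted by $\pi$.

\begin{definition}
A \emph{reflection family} is a local system $\PP$ of rank $r\geq1$ on
\[U^\circ=(Y^\circ\times E)\setminus(B_1\cup B_2)\]
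whose restriction $\PP_y$ to a fiber is irreducible, with local monodromies $s_1,s_2$ satisfying $\rank(s_i-1)=1$.
\end{definition}

A \emph{collision} is a zero $z\in Y$ of $v$. Let $e_z$ be its multiplicity, and put $n=\sum e_z>0$. For $y$ near $z$, choose a small disc $\Delta\subset E$ containing $p_1(y)$ and $p_2(y)$, and a base point on $\partial\Delta$. Take standard generators $a,b$ of $\pi_1(E\setminus\Delta)$, and standard generators $s_1,s_2$ for the twice punctured disc. We use the same letters for their monodromies, and put
\[c_z=s_1s_2=[a,b]^{-1}.\]
When needed, these generators are carried to a fixed fiber along a path in $Y^\circ$.

\begin{theorem}\label{thm:refl}
Let $\PP$ be a reflection family.
\begin{enumerate}
\item Some twist of $\PP$ by a rank one local system on $Y^\circ\times E$ has finite monodromy.
\item There is a collision $z$ with $c_z=1$.
\end{enumerate}
\end{theorem}

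Put $\zeta=\det s_1=\det s_2^{-1}$. Transport along a loop $\gamma$ of $Y^\circ$ changes the homology class of a loop $b$ in the fiber by $\pm(v_*\gamma\cdot b)$ times the class of $s_1$. Hence $\zeta^{v_*\gamma\cdot b}=1$. Since $v$ is nonconstant, $\zeta$ is a root of unity. A power of $\det\PP$ therefore extends to $Y^\circ\times E$, whose first homology is free. After a twist, which does not change the $c_z$, \emph{we assume that $\det\PP$ has finite order}. We may also replace $Y$ by finite covers.

\subsection{Unitarity}
Fix $y\in Y^\circ$ and write $p_i$ for $p_i(y)$. By \cite{Sim90}, $\PP_y$ with its trivial filtration corresponds to a stable parabolic Higgs bundle of degree zero on $E$. Write its Higgs field as $\vartheta\,dx$. Simpson's comparison of residues and local monodromies gives lattices $F^-\subset F^+$, with quotient of length one at each $p_i$, such that $\vartheta F^-\subseteq F^+$. They are as follows.
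\begin{enumerate}
\item[(a)] If $\zeta\neq1$, there is one nonzero weight $\alpha_i\in(0,1)$ at $p_i$, with $\alpha_1+\alpha_2=1$, and the graded residues vanish. Let $F^-$ consist of the bounded sections and $F^+$ of the square integrable ones. Then $\deg F^\pm=\pm1$.
\item[(b)] If $\zeta=1$, the parabolic structure is trivial and the residues are nilpotent of rank one. Let $F^+$ be the underlying bundle, of degree zero. Let $F^-$ consist of the sections whose values at the $p_i$ are killed by the residues. Put $\alpha_1=\alpha_2=1$.
\end{enumerate}
Let $F^i$ be the lattice which agrees with $F^+$ at $p_i$ and with $F^-$ at the other point. A subbundle $K$ inherits lattices $K^\pm$ and $K^i$. Its parabolic degree is
\[\deg K^-+\alpha_1\dim (K^1/K^-)+\alpha_2\dim (K^2/K^-).\]

\begin{lemma}\label{lem:scalar}
Let $\psi$ be a rational endomorphism which commutes with $\vartheta$ and satisfies $\psi F^-\subseteq F^1$ and $\psi F^2\subseteq F^+$. Then $\psi$ is a constant scalar.
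\end{lemma}

\begin{proof}
For $\mu\in\CC$, the function $\det(\psi-\mu)$ has at most a simple pole at $p_1$ and no other pole. So it is constant, and $\psi$ has constant eigenvalues. Suppose that $\psi$ is not scalar. For each eigenvalue $\mu$, the kernel $K_\mu$ and the saturated image $I_\mu$ of $\psi-\mu$ are nonzero proper $\vartheta$-invariant subbundles.

In case (b), $\deg F^2=-1$ and $\deg K_\mu^2\leq\deg K_\mu^+\leq-1$. The image of $F^2$ is then a subsheaf of $I_\mu^+$ of full rank and nonnegative degree. This contradicts stability.

In case (a), stability gives $\deg K^-\leq-1$ and $\deg K^+\leq0$ for every nonzero proper $\vartheta$-invariant subbundle $K$. Say that $K$ has \emph{type $i$} if $\deg K^i\geq0$. Then $K^i=K^+\neq K^-$, $K^{3-i}=K^-$ and $\deg K^-=-1$. In particular, a subbundle of type 1 is never contained in one of type 2. The injections $F^-/K_\mu^-\to I_\mu^1$ and $F^2/K_\mu^2\to I_\mu^+$ show that $I_\mu$ has type 1 and that $K_\mu$ has type 2.

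Choose $H$ of minimal rank among the subbundles of type 1 which are invariant under $\vartheta$ and $\psi$. Let $\mu$ be an eigenvalue of $\psi$ on $H$. Then $H\cap K_\mu\neq0$ and $H\not\subseteq K_\mu$. The saturation $H'$ of $(\psi-\mu)H$ is thus nonzero and of smaller rank, and
\[\deg H'^{\,1}\geq\deg H^--\deg(H\cap K_\mu)^-\geq0.\]
This contradicts the choice of $H$.
\end{proof}

\begin{prop}\label{prop:unitary}
A reflection family whose determinant has finite order is unitary. In particular $\zeta\neq1$.
\end{prop}

\begin{proof}
The irreducible local system $\PP$ has a tame pure imaginary pluriharmonic metric on $U^\circ$ \cite[Theorem 25.21]{Moc07}. Its Higgs field $\theta$ is logarithmic for the parabolic prolongation along the smooth divisor $B_1\cup B_2$ of $Y^\circ\times E$, and the restriction to a fiber is the Higgs bundle above. Put $x_i=x-p_i(y)$. Since $dv\neq0$, we can write
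\[\theta=\psi_1\,dx_1+\psi_2\,dx_2,\qquad[\psi_1,\psi_2]=0,\qquad\vartheta=\psi_1+\psi_2.\]
Near $B_2$, the forms $dx_1$ and $dx_2/x_2$ are a basis of the logarithmic forms. So near $p_2$ the endomorphism $\psi_1$ preserves the parabolic filtration and commutes with $\vartheta$, and hence preserves $F^\pm$. Likewise $\psi_2$ preserves $F^\pm$ near $p_1$, so $\psi_1=\vartheta-\psi_2$ maps $F^-$ into $F^+$ there. By Lemma \ref{lem:scalar} and symmetry, $\theta$ is scalar. Its trace vanishes because $\det\PP$ has finite order. Thus $\theta=0$.
\end{proof}

\subsection{Collisions and finiteness}

\begin{lemma}\label{lem:collision}
Each $c_z$ has finite order. If $c_z\neq1$, then $\rank(c_z-1)=2$ and $\langle a,b\rangle$ acts irreducibly. The local monodromy of $\PP$ around each fiber over $Y\setminus Y^\circ$ is a scalar of finite order.
\end{lemma}

\begin{proof}
Suppose $c=c_z\neq1$. The unitary reflections $s_1,s_2$ have inverse eigenvalues, so their root lines differ, and span a plane $\Pi$. The element $c$ is trivial on $\Pi^\perp$, and has determinant one and no fixed vector on $\Pi$. A subspace invariant under $a,b$ is invariant under $c$, so it is the sum of its intersections with $\Pi$ and $\Pi^\perp$. The commutator $c$ has determinant one on it, so it either contains $\Pi$ or lies in $\Pi^\perp$. In both cases it is invariant under $s_1,s_2$. This proves irreducibility.

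Let $g$ be the monodromy around the fiber over a collision $z$. The corresponding loop acts on the punctured fiber by the $e_z$-th power of the Dehn twist along $\partial\Delta$. So $g$ commutes with $a,b$, and conjugates the $s_i$ as $c^{\pm e_z}$ does. Whether or not $c=1$, Schur's lemma shows that $g$ is scalar. Hence $c^{e_z}$ commutes with the $s_i$. If the $s_i$ commute, then $c$ has finite order because $\zeta$ does. Otherwise $c^{e_z}$ is scalar on $\Pi$, hence equal to $\pm1$ there.

Around any other fiber, $g$ is again scalar by Schur's lemma. In all cases $g$ has finite order because $\det\PP$ does.
\end{proof}

After a base change, $\PP$ extends to $U=(Y\times E)\setminus(B_1\cup B_2)$, and $c_z^{e_z}=1$ for all $z$. Let $\sigma:S\to Y\times E$ be obtained by blowing up $e_z$ times over each collision, so that the strict transforms $B_1',B_2'$ are disjoint. The fiber over $z$ is a reduced chain $C_0+\dots+C_e$, where $e=e_z$ and $C_0\simeq E$. The curves $C_1,\dots,C_{e-1}$ have self-intersection $-2$, both $B_i'$ meet $C_e$, and $B_i'^2=-n$. The monodromy around $C_j$ is $c_z^{\,j}$.

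\begin{proof}[Proof of Theorem \ref{thm:refl}(1)]
We first show that $H^1(S,j_{!*}\End^0\PP)=0$, where $j:U\to S$ is the inclusion. The local monodromies have finite order, so $\PP$ extends to an equivariant resolution $S'$ of a suitable ramified Galois cover of $S$. Our group injects into the Galois invariants of $H^1(S',\End^0\PP)$. The local system $\End^0\PP$ is unitary and real. By Hodge theory, it suffices to show that every invariant holomorphic one-form on $S'$ with values in it is zero.

Over a general $y$, write such a form as $\psi_1dx_1+\psi_2dx_2$. Then $\psi_1$ is bounded near $p_2$ and square integrable near $p_1$, and symmetrically for $\psi_2$. By Lemma \ref{lem:scalar} with $\vartheta=0$, both are scalar. They are trace free, so they vanish.

Esnault--Groechenig \cite[Theorem 1.1]{EG18} prove that an irreducible local system with this vanishing property, with determinant of finite order and with quasi-unipotent monodromy at infinity, is defined over the integers of a number field. Every Galois conjugate of $\PP$ is a reflection family, so it is unitary by Proposition \ref{prop:unitary}. The monodromy group is thus discrete in a compact group, and hence finite.
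\end{proof}

\subsection{A Riemann--Roch identity}

\begin{prop}\label{prop:RR}
Suppose that $c_z\neq1$ for all $z$. Write $\zeta=e^{2\pi i\alpha}$, and let $e^{\pm2\pi i\tau_z}$ be the nontrivial eigenvalues of $c_z$, with $\alpha,\tau_z\in(0,1)$. Then
\[\sum_z e_z\,\tau_z(1-\tau_z)=\Big(1-\frac1r\Big)\,n\,\alpha(1-\alpha).\]
\end{prop}

\begin{proof}
Let $\sh F$ be the extension of $\PP\otimes\sh O_U$ to $S$ whose residues have eigenvalues in $[0,1)$. This is the sheaf of bounded sections. The nonzero eigenvalues along the two $B_i'$ are $\alpha$ and $1-\alpha$. Let $g$ be the genus of $Y$. We compute $\chi(\sh F)$ in two ways.

Let $R_k$ be the residue along a component $D_k$ of $S\setminus U$. By \cite[Appendix B]{EV86},
\[c_1(\sh F)=-\sum_k\tr(R_k)D_k,\qquad\ch_2(\sh F)=\frac12\sum_{k,l}\tr(R_kR_l)\,D_k\cdot D_l.\]
On a nontrivial eigenline of $c_z$, the residue along $C_j$ is the fractional part $f_j$ of $j\tau$, where $\tau$ is $\tau_z$ or $1-\tau_z$. Here $f_0=f_e=0$. The difference $f_{j+1}-f_j$ equals $\tau-1$ for $e\tau$ values of $j$, and equals $\tau$ for the others. So each of the two eigenlines contributes
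\[-\tfrac12\textstyle\sum_j(f_{j+1}-f_j)^2=-\tfrac12e_z\tau_z(1-\tau_z)\]
to $\ch_2$. The curves $B_i'$ contribute $-\frac n2(\alpha^2+(1-\alpha)^2)$. We have $\chi(\sh O_S)=0$ and $K_S\cdot B_i'=2g-2+n$, and $K_S$ is trivial on the $(-2)$-curves. Riemann--Roch gives
\begin{equation}\label{eq:chi1}
\chi(\sh F)=g-1+n\alpha(1-\alpha)-\sum_ze_z\tau_z(1-\tau_z).
\end{equation}

Now let $F=\sigma_*\sh F$. It is a direct summand of a sum of copies of the structure sheaf of a normal finite cover of $Y\times E$, so it is locally free. It has degree $-1$ on the fibers, and $c_1(F)^2=2n\alpha(1-\alpha)$.

If $y$ is not a collision, then $F_y$ is the sheaf of bounded sections of an irreducible unitary local system. The same is true at a collision $z$. Indeed $\PP$ is irreducible on $C_0\cap U$ by Lemma \ref{lem:collision}, and the natural map $F_z\to\sh F|_{C_0}$ is an injection between bundles of the same rank and of degree $-1$, hence an isomorphism.

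By parabolic stability, all nonzero subsheaves of each $F_y$ have negative degree. So $F_y$ is indecomposable of degree $-1$. By Atiyah \cite{Ati57}, such bundles are simple, and any two of them differ by a line bundle. After an \'etale base change, $F$ is therefore the tensor product of a line bundle and a bundle pulled back from $E$. Hence $\ch_2(F)=c_1(F)^2/2r$, and
\begin{equation}\label{eq:chi2}
\chi(F)=g-1+n\alpha(1-\alpha)/r.
\end{equation}

It remains to see that $R^1\sigma_*\sh F=0$. Its direct image on $Y$ is the cokernel of $R^1\pi_*F\to R^1\pi_*\sh F$. The source is a line bundle. So is the target, since a fibration of a normal surface over a curve is cohomologically flat in characteristic zero \cite{Ray70}; apply this to the normal cover of $S$ which trivializes $\PP$. The map is injective on the fiber at $z$, because the composite
\[H^1(E,F_z)\to H^1(S_z,\sh F)\to H^1(C_0,\sh F)\]
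is an isomorphism. So the cokernel vanishes, and \eqref{eq:chi1} equals \eqref{eq:chi2}.
\end{proof}

For $m\geq2$, let $w(m)$ be the mean of $\tau(1-\tau)$ over the fractions $\tau\in(0,1)$ with exact denominator $m$. M\"obius inversion gives
\[w(m)=\frac16\Big(1-\frac1{m^2}\prod_{p\mid m}(-p)\Big),\]
where $p$ runs over primes. Thus $\frac5{36}\leq w(m)\leq\frac14$, and
\[w(2)=\tfrac14,\qquad w(3)=\tfrac29,\qquad w(4)=\tfrac3{16},\qquad w(5)=\tfrac15.\]
Average Proposition \ref{prop:RR} over the Galois conjugates of $\PP$. If no $c_z$ is trivial, we get
\begin{equation}\label{eq:mean}
\frac1n\sum_ze_z\,w(\operatorname{ord}c_z)=\Big(1-\frac1r\Big)\,w(\operatorname{ord}\zeta).
\end{equation}

\subsection{Existence of a trivial collision}
The group $\pi_1(U^\circ)$ is a semidirect product of the fundamental group of a fiber with the free group $\pi_1(Y^\circ)$. So every homomorphism from the former to a finite group extends to $\pi_1(U^\circ)$ after a finite base change.

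\begin{lemma}\label{lem:genus2}
Let the fundamental group of a fiber act transitively on a finite set, with $s_1$ and $s_2$ acting by transpositions. Then, after a finite base change, there is a collision at which $s_1,s_2$ act by the same transposition and $\langle a,b\rangle$ is intransitive.
\end{lemma}

\begin{proof}
After base change we have a family of genus two covers of $E$, which extends to a stable family over $Y$. Its fibers are smooth away from the collisions. At a collision where the two transpositions differ, the preimage of $\Delta$ is a union of discs, and the stable fiber is again smooth. Where they agree, the preimage contains one annulus, whose core is the vanishing cycle. This cycle separates exactly when $\langle a,b\rangle$ is intransitive.

Suppose that no vanishing cycle separates. Let $\lambda$ be the degree of the Hodge bundle. The genus two relation $10\lambda=\delta_0+2\delta_1$ \cite{Mum83} and Noether's formula show that the relative canonical class has $K^2=2\lambda$. On the other hand, the map to $E$ shows that the irregularity of the total space exceeds the genus of $Y$. In that situation Xiao \cite[Corollary 1]{Xia87} proves $K^2\geq4\lambda$. Hence $\lambda=0$, and the family is isotrivial. But maps from a fixed curve to $E$ deform only by translation, so $v$ is constant. This is a contradiction.
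\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refl}(2)]
Take a counterexample of minimal rank $r$, and let $G\subset\GL_r(\CC)$ be the finite monodromy group of $\PP_y$. If $r\leq2$, the right side of \eqref{eq:mean} is at most $\frac18<\frac5{36}$. So $r\geq3$.

\smallskip\noindent\emph{The imprimitive case.}
Suppose that $G$ transitively permutes $d\geq2$ direct summands of $\CC^r$. A pseudo-reflection which moves a summand acts on the set of summands as a transposition. Since $s_1s_2$ is a commutator, either both $s_i$ act as transpositions or both act trivially.

In the first case, Lemma \ref{lem:genus2} gives a collision at which $\langle a,b\rangle$ is reducible, contrary to Lemma \ref{lem:collision}. In the second case, $\PP_y$ is the direct image of an irreducible local system under an isogeny $E'\to E$ of degree $d$. That local system has one pseudo-reflection over each $p_i$ and no other singularity. After base change it extends to a reflection family of rank $r/d$. By minimality this family has a trivial collision, which gives one for $\PP$.

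\smallskip\noindent\emph{The primitive case.}
Let $W$ be the normal closure of $s_1,s_2$ in $G$. By Clifford's theorem $\CC^r$ is isotypic under $W$. As $W$ contains a pseudo-reflection, it is irreducible. We use the classification of Shephard--Todd \cite{ST54}. For $r\geq3$ and $m\geq2$, the group $G(m,p,r)$ has a unique system of imprimitivity, except for $G(3,3,3)$ and $G(2,2,4)$ \cite[Chapter 2]{LT09}. A unique system would be preserved by $G$. So $W$ is $S_{r+1}$, $G(3,3,3)$, $G(2,2,4)$, or one of $G_{23},\dots,G_{37}$.

If $W=S_{r+1}$, then $G$ acts on $W$ by automorphisms which preserve the transpositions, and these are inner. This gives a map $G\to S_{r+1}$ which is the identity on $W$. Lemma \ref{lem:genus2} then yields a collision with $s_1=s_2$, so $c_z=1$.

In the remaining groups, each pair $s_1,s_2$ lies in a parabolic subgroup of rank two. By \cite[Appendix C]{OT92}, such a subgroup is a product of two cyclic groups, or one of
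\[A_2,\quad B_2,\quad I_2(5),\quad G(4,2,2),\quad G(3,1,2),\quad G_4.\]
Only $A_1\times A_1$ and $A_2$ occur when $r\geq5$. All reflections have order $2$, except for those of order $3$ in $G_{25},G_{26},G_{32}$, whose rank is at most $4$. Recall that $\det c_z=1$. We obtain the following bounds on the two sides of \eqref{eq:mean}.
\[\begin{array}{c|c|c|c|c}
\operatorname{ord}\zeta&r&\operatorname{ord}c_z&\text{left side}&\text{right side}\\ \hline
3&3,4&\leq4&\geq3/16&\leq1/6\\
2&3&\leq5&\geq3/16&=1/6\\
2&4&\leq5&\geq3/16&=3/16\\
2&5,\dots,8&\leq3&\geq2/9&\leq7/32
\end{array}\]
Only the third line is possible, and there every $c_z$ must have order $4$. This forces $W$ to be $G_{28}$, $G_{29}$ or $G_{31}$.

The quotients of these three groups by their largest normal $2$-subgroups are $S_3\times S_3\subset S_6$, $S_5$ and $S_6$. Their $24$, $40$ and $60$ reflections map four to one onto the transpositions, and reflections with the same image commute. (See \cite[\S4.8]{BBR02} and \cite{Bon03} for $G_{31}$; the other two are subgroups of it.) Automorphisms of these quotients which preserve the transpositions are induced by unique permutations of the letters. So $G$ acts on $6$, $5$ or $6$ letters, and reflections act as transpositions.

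Restrict this action to the orbit on which $s_1$ is nontrivial. By parity, $s_2$ is nontrivial on it too. Lemma \ref{lem:genus2} gives a collision at which $s_1$ and $s_2$ commute. Then $c_z^2=1$, a contradiction.
\end{proof}

We will use the theorem in the following form. Here $j$ denotes the inclusion of $U^\circ$ in $Y^\circ\times E$.

\begin{prop}\label{prop:cusp}
Let $\PP$ be any reflection family. For general $\LL\in M_B(E,1)$, the local system $R^1\pi_*(j_*\PP\otimes\LL)$ on $Y^\circ$ does not extend to $Y$.
\end{prop}

\begin{proof}
Choose $z$ with $c_z=1$, and put $\delta=\partial\Delta$. We take cohomology on a nearby fiber, with coefficients in $j_*\PP_y\otimes\LL$. This sheaf is constant near $\delta$, so $H^1(\delta)\simeq H^0(\delta)=\CC^r$. Up to a scalar, the monodromy at $z$ is that of the Dehn twist,
\[\omega\mapsto\omega\pm e_z\,\partial(\omega|_\delta),\]
where $\partial:H^0(\delta)\to H^1(E)$ is the Mayer--Vietoris coboundary.

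Outside $\Delta$ the sheaf is the restriction of a local system on $E$, which is acyclic for general $\LL$. So $H^0(E\setminus\Delta)=0$, and $H^1(E\setminus\Delta)\to H^1(\delta)$ is onto. On $\Delta$ the sheaf is the sum of a constant sheaf on the common mirror of $s_1,s_2$ and a rank one sheaf on their root line $\ell$. So $H^0(\Delta)$ is the mirror, and the image of $H^1(\Delta)\to H^1(\delta)$ is $\ell$. Therefore some $\omega$ restricts to a nonzero vector of $\ell$, while $\ker\partial$ is the mirror. The monodromy is a scalar times a nontrivial unipotent element.
\end{proof}

\section{Equivariant tori in rank two character varieties}\label{sec:tori}

This section proves Theorem \ref{thm:tori}. Put $T=M_B(J,1)$. We identify its unitary points with the dual torus $\hat J$. They are Zariski dense in $T$.

\subsection{Extension to the Hodge moduli spaces}
Let $T_\Hod$ and $M_\Hod$ be the moduli spaces of $\lambda$-connections which correspond to $T$ and $M_B(Y,\SL_2)$. The first is a vector bundle over $\hat J$, and $\GG_m$ acts on it by scaling. We write $(u,\xi,\lambda)$ for the line bundle $u$ with the $\lambda$-connection $\lambda D_u+\xi$, where $D_u$ is the unitary flat connection.

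The preferred sections trivialize both spaces topologically over the $\lambda$-line \cite[\S4]{Sim97}. So $\phi$ extends to a continuous map
\[\Phi:T_\Hod\to M_\Hod.\]
The identity $\phi(\lambda\cdot\LL)=\lambda\cdot\phi(\LL)$ holds on $S^1$, hence on $\CC^*$. Over $\lambda\neq0$, the map $\Phi$ is therefore $\phi\times\mathrm{id}_{\GG_m}$ under the Riemann--Hilbert correspondence. By continuity, $\Phi$ is holomorphic and $\GG_m$-equivariant everywhere.

The connected set $\Phi(\hat J)$ consists of $\GG_m$-fixed Higgs bundles. By \cite[\S7]{Hit87} there are two cases. Either all these Higgs fields vanish, or all these Higgs bundles have the form
\begin{equation}\label{eq:fixed}
\sh N\oplus\sh N^{-1},\qquad\deg\sh N>0,\qquad0\neq\theta:\sh N\to\sh N^{-1}\otimes K_Y.
\end{equation}

\subsection{The unitary case}

\begin{prop}
If $\phi(u)$ is unitary for all $u\in\hat J$, then $\phi$ is constant.
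\end{prop}

\begin{proof}
The points $u$ with $\phi(u)$ dense form a nonempty open subset of $\hat J$. For such $u$, the bundle $\sh E_u$ underlying $\phi(u)$ is stable. Let $\nabla_u$ be its unitary connection. By equivariance, $\Phi$ maps the fiber of $T_\Hod$ over $u$ linearly to the vector space of all $\lambda$-connections on $\sh E_u$:
\[\Phi(u,\xi,\lambda)=(\sh E_u,\ \lambda\nabla_u+\theta_u(\xi)).\]
The Higgs field $\theta_u(\xi)$ is holomorphic in $u$, and it represents $d\phi_u(\xi)$.

Fix $\xi$, and consider the holomorphic curve $u_t=u\,e(t\bar\xi-\bar t\xi)$ in $\hat J$. The $\sh E_{u_t}$ form a holomorphic bundle on the product of $Y$ with a disc. Give it the fiberwise flat metric of determinant one, with Chern connection $D$ and curvature $\Theta$. In a local coordinate $y$ on $Y$, put $\vartheta=\Theta_{y\bar t}$ and $b=\Theta_{t\bar t}$. Then $\Theta_{y\bar y}=0$, $\Theta_{t\bar y}=\vartheta^*$ and $b=b^*$. The Bianchi identity gives
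\[D_{\bar y}\vartheta=0,\qquad D_t\vartheta=D_yb.\]
The holomorphic form $\vartheta\,dy$ represents $d\phi(\xi)$. So it equals $\theta_{u_t}(\xi)$, and $D_{\bar t}\vartheta=0$.

Use $L^2$ products on $Y$. Integration by parts gives $\partial_t\|\vartheta\|^2=\langle D_yb,\vartheta\rangle=0$. Since $D_{\bar y}D_t\vartheta=-[\vartheta^*,\vartheta]$, it also gives
\[\|D_t\vartheta\|^2=\langle D_t\vartheta,D_yb\rangle=\langle[\vartheta^*,\vartheta],b\rangle=-\langle[b,\vartheta],\vartheta\rangle.\]
Therefore
\[0=\partial_{\bar t}\partial_t\|\vartheta\|^2=\|D_t\vartheta\|^2-\langle[b,\vartheta],\vartheta\rangle=2\|D_t\vartheta\|^2,\]
and so $[\vartheta^*,\vartheta]=0$. If $\vartheta\neq0$, its two eigenlines are holomorphic and orthogonal away from finitely many points. They are then parallel, which contradicts density. So $d\phi_u(\xi)=0$ for all $\xi$. As $d\phi_u$ is real, it vanishes. This holds on a Zariski dense subset of $T$.
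\end{proof}

\subsection{Reduction to an elliptic curve}
From now on we are in case \eqref{eq:fixed}, and we assume that $\phi$ is nonconstant. These assumptions survive finite covers of $Y$.

The Higgs bundles \eqref{eq:fixed} are stable, and $\GG_m$ contracts $T_\Hod$ onto $\hat J$. So $\Phi$ lands in the stable locus, and every $\phi(\LL)$ is irreducible. The obstruction to a universal family lies in $H^2(\hat J,\mu_2)$, and it vanishes once we precompose $\phi$ with the squaring map. We get a holomorphic bundle $\sh V$ on $Y\times T_\Hod$, with trivial determinant and a $\lambda$-connection along $Y$.

The double cover of $\GG_m$ acts on $\sh V$. Over $Y\times\hat J$ it splits $\sh V$ as $\sh N\oplus\sh N^{-1}$. After twisting by a character we get an action of $\GG_m$ itself, for which $\sh N$ has degree $0$, $\sh N^{-1}$ has degree $1$, and the $\lambda$-connection raises degrees by $1$. Averaging over $S^1$ and rescaling shows that, locally on $Y\times\hat J$, the bundle $\sh V$ has a homogeneous frame $e_0,e_1$ of degrees $0,1$. The line spanned by $e_0$ is canonical. So $\sh N$ is a subbundle of each
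\[\sh E_\xi=\sh V|_{Y\times\hat J\times\{\xi\}\times\{0\}}.\]

The quadratic differential $q(\xi)=-\det\theta$ does not depend on $u$, because $\hat J$ is compact. It is not identically zero. Otherwise the Higgs bundles of all $\phi(\LL)$ would lie in the compact nilpotent cone, and $\phi$ would be bounded, hence constant. Fix $\xi$ such that $q(\xi)\neq0$ and $\operatorname{Re}\xi$ is injective on $H_1(J,\ZZ)$. Pass to a cover of $Y$ on which $q(\xi)=\eta^2$. Where $\eta\neq0$ we have an eigenline decomposition $\sh E_\xi=\sh L_1\oplus\sh L_2$.

\begin{lemma}\label{lem:WKB}
The restrictions of $\sh L_1$ and $\sh L_2$ to $\{y\}\times\hat J$ are topologically trivial.
\end{lemma}

\begin{proof}
We use the elementary WKB estimate. By Poincar\'e recurrence for the horizontal flow of $\eta$, there is a smooth loop $\gamma$ in $Y$ along which $\operatorname{Re}\eta>0$. We may take $y$ on $\gamma$. For real $\lambda>0$, the point $(u,\xi,\lambda)$ gives the local system $\phi(u\,e(\xi/\lambda))$. Along $\gamma$ its connection is
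\[d+\lambda^{-1}\operatorname{diag}(\eta,-\eta)+O(1),\]
uniformly in $u$. For small $\lambda$, transport along $\gamma$ maps a narrow cone around one of the $\sh L_i$ strictly into itself, and the inverse transport does so for the other. So the monodromy of $\gamma$ has two eigenlines, uniformly close to $\sh L_1$ and $\sh L_2$. They form line bundles on $\hat J$ which are topologically isomorphic to the $\sh L_i$.

By irreducibility there is a loop $\gamma'$ such that the Laurent polynomial $\tr[\gamma,\gamma']-2$ on $T$ is nonzero. By the choice of $\xi$, one of its monomials dominates the others on $\hat J\cdot e(\xi/\lambda)$ when $\lambda$ is small. So it has no zero there, and $\gamma'$ never preserves an eigenline of $\gamma$. An off-diagonal entry of $\gamma'$ is then an isomorphism between the two eigenline bundles. Their tensor product is trivial, and $H^2(\hat J,\ZZ)$ is torsion free.
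\end{proof}

Let $H\subset Y\times\hat J$ be the zero divisor of $\theta:\sh N\to\sh N^{-1}\otimes K_Y$. For general $y$, the effective divisor $H_y\subset\hat J$ has class $-2c_1(\sh N_y)$. Since $\sh N_y$ is a subbundle of a topologically trivial bundle of rank two, $c_1(\sh N_y)^2=0$. The hermitian form of $H_y$ thus has rank at most one. Its kernel defines a subtorus $\hat J_0$ of codimension at most one, independent of $y$, under which $H_y$ is invariant. So $H$ is $\hat J_0$-invariant.

A Higgs bundle \eqref{eq:fixed} is determined by the divisor of $\theta$ up to finitely many choices. Hence $\phi|_{\hat J}$ is invariant under $\hat J_0$, and $\phi$ is invariant under the Zariski closure of $\hat J_0$ in $T$. As $\phi$ is nonconstant, $\hat J/\hat J_0$ is an elliptic curve.

Passing to the quotient and repeating the construction of $\sh V$, we may assume that $J=E$ is an elliptic curve and that $\xi=dx$. Then $\sh N$ has degree $-r<0$ on $\{y\}\times\hat E$, and the $\sh L_i$ have degree zero.

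\subsection{The Fourier transform}
Let $E^\natural=T_\Hod|_{\lambda=1}$. It is an affine line bundle over $\hat E$. Its sheaf of algebras is filtered by degree, with associated graded $\sh O_{\hat E}[t]$.

We use the theorem of Laumon \cite{Lau96} and Rothstein \cite{Rot96}. It says that the Fourier--Mukai transform from $\hat E$ to $E$ lifts to an equivalence between the derived categories of $\sh O_{E^\natural}$-modules and of $\sh D_E$-modules. This works over a base and respects filtrations, with $t$ corresponding to the symbol of $\partial_x$. With suitable normalizations, the fiber of a module at $\LL\in E^\natural$ is the de Rham cohomology of its transform twisted by $\LL$.

\begin{prop}\label{prop:fourier}
There is a reflection family $\PP$ with $\phi(\LL)|_{Y^\circ}\simeq R^1\pi_*(j_*\PP\otimes\LL)$ for all $\LL$.
\end{prop}

\begin{proof}
Let $\sh W_k$ be the sheaf on $Y\times\hat E$ of sections of $\sh V$ which are homogeneous of degree $k$. These are vector bundles, algebraic by GAGA. Multiplication by $\lambda$ embeds $\sh W_{k-1}$ in $\sh W_k$. Their union is a filtered $\sh O_{E^\natural}$-module with a connection along $Y$, whose fiber at $\LL$ is $\phi(\LL)$. The frames $e_0,e_1$ show that
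\[\mathrm{gr}_0=\sh N,\qquad\mathrm{gr}_k=\sh E_\xi\quad(k\geq1).\]
Here $t$ acts by the inclusion $\sh N\subset\sh E_\xi$ in degree zero and by the identity afterwards, and $\partial_y$ acts through the Higgs field.

We work over an open set $Y^\circ$ on which $\eta\neq0$. All graded pieces have transforms concentrated in degree one. The transform of $\sh N$ is a bundle of rank $r$. That of $\sh L_i$ is a line bundle on the graph $B_i$ of an algebraic map $p_i:Y^\circ\to E$. So the transform of $\bigcup\sh W_k$ is a $\sh D$-module $\sh M$ on $Y^\circ\times E$ with a good filtration.

The characteristic cycle of $\sh M$ is $r$ times the zero section, plus two surfaces of multiplicity one. These lie over $B_1$ and $B_2$, and are cut out there by the symbols of $\partial_y\mp\eta(\partial_y)\partial_x$. Characteristic varieties are involutive, so the two surfaces are Lagrangian. They are therefore the conormal bundles of the $B_i$, and $dp_1=-dp_2=\pm\eta$. In particular $v=p_2-p_1$ is nonconstant. Shrink $Y^\circ$ so that $v\neq0$ on it.

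The de Rham complex $\sh P$ of $\sh M$ is a perverse sheaf with the same characteristic cycle, by Kashiwara's index theorem. The de Rham functor commutes with proper direct images, so
\[R\pi_*(\sh P\otimes\LL)\simeq\phi(\LL)|_{Y^\circ}[1]\qquad\text{for all }\LL.\]
Every subquotient of $\sh P$ restricts, up to shift, to a perverse sheaf on each fiber $E$. The twisted cohomology of $\sh P$ on a fiber always lies in the middle degree. Hence no nonzero subobject or quotient of its restriction is a local system on $E$. Recall that a perverse sheaf on $E$ has nonnegative Euler characteristic, with equality only for local systems.

Let $\sh P'\subseteq\sh P$ be a simple subobject. For general $\LL$ it gives a nonzero local subsystem of $\phi(\LL)$, which must be all of $\phi(\LL)$. So $\sh P/\sh P'$ has Euler characteristic zero on the fibers, and therefore vanishes. Thus $\sh P=j_*\PP[2]$ for an irreducible local system $\PP$ on $U^\circ$. The multiplicities of the conormal bundles give $\rank(s_i-1)=1$.

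Finally, $\PP_y$ is semisimple, as a restriction to a normal subgroup, and it has no summand which extends to $E$. If it were reducible, it would be the sum of an irreducible summand singular only at $p_1$ and one singular only at $p_2$. Each would be preserved by $\pi_1(U^\circ)$, contrary to the irreducibility of $\PP$.
\end{proof}

Every $\phi(\LL)$ is a local system on all of $Y$. So Proposition \ref{prop:fourier} contradicts Proposition \ref{prop:cusp}, and Theorem \ref{thm:tori} is proved.

\section{Classification of jump components}\label{sec:class}

\subsection{Reducible and dihedral components}
The maps $(\LL_1,\LL_2)\mapsto\LL_1\oplus\LL_2$ and $\LL\mapsto p_*\LL$ are finite morphisms to $M_B(X,2)$, and there are finitely many double covers $p$. If $Z$ lies in the image of one of these maps, it is the image of a component of the preimage of the jump locus. By Theorem \ref{thm:wang}, $Z$ has the form (1) or (2). This is the argument of \cite[\S4]{Tra26}.

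Assume from now on that $Z$ lies in none of these images. Choose $\epsilon\in A$ of finite order with $\det Z\subseteq\epsilon A^2$. Tensor product is a finite map from $M_B(X,2,\det=\epsilon)\times A$ onto the locus where $\det\in\epsilon A^2$. So $Z$ is the image of an irreducible component $C$ of
\[\Sigma=\{(\WW,\LL)\mid\det\WW=\epsilon,\ h^i(X,\WW\otimes\LL)\geq k\}.\]
Let $D$ and $T$ be the closures of the two projections of $C$. The set $\Sigma$ is $S^1$-stable. By Lemmas \ref{lem:orbit} and \ref{lem:coset}, $T=uN$ with $u$ unitary and $N\simeq M_B(J,1)$.

Only finitely many local systems of determinant $\epsilon$ have projective monodromy $A_4$, $S_4$ or $A_5$. So either $D$ is a single local system with finite monodromy, or its general point is dense.

\subsection{Factorization through a curve}

\begin{lemma}\label{lem:curve}
Suppose that $\dim D>0$, or that $D$ is a dense local system whose traces are algebraic but not all integral. Then there are a finite \'etale Galois cover $X'\to X$ with group $G$, a compact curve $Y$ of genus at least two with a $G$-action, and an equivariant fibration $f:X'\to Y$, with the following properties. The map $s:X\to\sh Y=[Y/G]$ is surjective on $\pi_1$, the character $\epsilon$ comes from $\sh Y$ and is trivial on $Y$, and $D\subseteq s^*M_B(\sh Y,2,\det=\epsilon)$.
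\end{lemma}

\begin{proof}
If $\dim D>0$, choose an irreducible variety of representations which dominates $D$. A nonconstant trace function has a pole at some discrete valuation of its function field. In the other case, use a finite place of a number field. In both cases, Theorem \ref{thm:GS} gives a fibration over an orbicurve through which the projectivizations of all members of $D$ factor.

The kernel of the map to the orbifold group acts by a scalar character $\kappa$ with $\kappa^2=\epsilon$. This character is constant on $D$, because $D$ is irreducible. The group $\Gamma=\pi_1(X)/\ker\kappa$ is a finite central extension of the orbifold group. Finite central extensions of surface groups split on finite covers. So $\Gamma$ has a torsion-free normal subgroup $\Gamma_0$ of finite index on which $\epsilon$ is trivial. Let $X'$ and $Y$ be the covers defined by $\Gamma_0$, and put $G=\Gamma/\Gamma_0$. Then $\pi_1(\sh Y)=\Gamma$.
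\end{proof}

In this situation, let $Q\supseteq D$ be an irreducible component of $M_B(\sh Y,2,\det=\epsilon)$. We drop $s^*$ from the notation, and write $\WW_Y$ for the restriction of $\WW\in Q$ to $Y$. The map $\WW\mapsto\WW_Y$ has finite fibers. Let $Y^\circ$ be the set of regular values of $f$.

Call $\WW\in Q$ \emph{exceptional for} $\LL\in A$ if, over $Y^\circ$, a constituent of $\WW_Y^\vee$ is a constituent of some $R^mf_*\LL$. Since $\det\WW_Y$ is trivial, each $\LL$ has finitely many exceptional points.

\begin{lemma}\label{lem:constant}
For fixed $\LL$, the number $h^i(X,\WW\otimes\LL)$ is the same for all non-exceptional $\WW\in Q$.
\end{lemma}

\begin{proof}
Let $\sh P^m$ be the perverse cohomology sheaves of $Rf_*\LL$. If $\WW$ is not exceptional, there are no nonzero maps between $\WW_Y^\vee[1]$ and $\sh P^m$ in either direction. So $H^{\pm1}(Y,\WW_Y\otimes\sh P^m)=0$, and
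\begin{equation}\label{eq:perv}
H^i(X',\WW\otimes\LL)=H^0(Y,\WW_Y\otimes\sh P^i).
\end{equation}
Thus $h^i(X,\WW\otimes\LL)$ is the Euler characteristic of $R\Gamma(Y,\WW_Y\otimes\sh P^i)^G$. It can be computed from stalks on $Y/G$. So it depends on $\WW$ only through the characters of the finite stabilizers $G_y$ on the stalks of $\WW_Y$, and these are constant on $Q$.
\end{proof}

\subsection{Every component is a product}

\begin{prop}\label{prop:product}
In the situation of Lemma \ref{lem:curve}, suppose that $C\neq Q\times T$. Then $C=\{\VV\}\times T$, and $\VV$ is exceptional for general $\LL\in T$.
\end{prop}

\begin{proof}
Since $C$ is a component of $\Sigma$, we have $Q\times T\not\subseteq\Sigma$. By Lemma \ref{lem:constant}, at a general point $(\WW,\LL)$ of $C$ the point $\WW$ is exceptional for $\LL$. It is also dense, so $\WW_Y^\vee$ itself is a constituent of some $R^mf_*\LL$.

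Let $C'$ be the closure of the image of $C$ in $M_B(Y,\SL_2)\times T$. It is $S^1$-stable by Lemma \ref{lem:orbit}.

\begin{claim}
The projection $C'\to T$ is finite, and \'etale outside codimension two.
\end{claim}

The cohomology of a smooth fiber of $f$, with coefficients in the universal local system over $T$, is a finitely generated $\sh O(T)$-module. On it, each $\gamma\in\pi_1(Y^\circ)$ satisfies a monic equation over $\sh O(T)$. By generic base change, both eigenvalues of $\gamma$ on $\WW_Y^\vee$ satisfy this equation at a general point of $C$. So the trace functions on $C'$ are integral over $\sh O(T)$. They generate $\sh O(C')$ over $\sh O(T)$, which proves finiteness.

The points of $T$ with fewer preimages than the degree form a proper closed $S^1$-stable subset, and the map is \'etale over its complement. By Lemmas \ref{lem:orbit} and \ref{lem:coset}, the components of this subset have even dimension, and so does $T$. The claim follows.

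Removing a subset of codimension two does not change $\pi_1(T)$. So for some $l\geq1$ the map $N\to T$, $\LL\mapsto u\LL^l$, lifts to $C'$ over an open set. The lift extends to all of $N$ by finiteness and normality. Write it as $\LL\mapsto(\phi(\LL),u\LL^l)$. For fixed $\LL$, the continuous map $\lambda\mapsto\lambda^{-1}\cdot\phi(\lambda\cdot\LL)$ on $S^1$ takes values in a finite fiber, so it is constant. Thus $\phi$ is equivariant. By Theorem \ref{thm:tori} it is constant, and $D$ is a point.
\end{proof}

We conclude that always $C=\{\VV\}\times T$, or $C=Q\times T$ with $\dim Q>0$.

\subsection{Torsion and abelian schemes}

\begin{prop}\label{prop:torsionQ}
If $C=Q\times T$ with $\dim Q>0$, then $T$ is a torsion coset.
\end{prop}

\begin{proof}
For $\LL\in A$ put $d(\LL)=\chi(Y,\sh P^i)$, in the notation of Lemma \ref{lem:constant}. The argument for \eqref{eq:perv} shows that $d(\LL)$ is the generic value of $h^i(X',f^*\MM\otimes\LL)$ for $\MM\in M_B(Y,1)$. Equivalently, it is the minimum over all $\MM$ of finite order. By Theorem \ref{thm:wang}, each set $\{d\geq l\}$ is a finite union of torsion cosets.

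In the same way, $2d(\LL)$ is the generic value on the irreducible variety $M_B(Y,\SL_2)$. So $h^i(X',\WW\otimes\LL)\geq2d(\LL)$ for all $\WW\in Q$, with equality if $\WW$ is not exceptional.

Fix a general $\WW\in Q$, and let $l$ be the generic value of $d$ on $T$. Then $T$ is a component of $\{\LL\mid h^i(X,\WW\otimes\LL)\geq k\}$. By Lemma \ref{lem:summand} it is a component of $\{\LL\mid h^i(X',\WW\otimes\LL)\geq2l\}$. This set contains $\{d\geq l\}$, which contains $T$. So $T$ is a component of $\{d\geq l\}$.
\end{proof}

Now let $C=\{\VV\}\times T$. Since $\Sigma$ is defined over $\ol{\mathbb Q}$, so is $\VV$. Each Galois conjugate of $C$ is a component of the same shape. By Lemma \ref{lem:orbit}, every Galois conjugate of $\VV$ is therefore a variation of Hodge structure.

\begin{prop}\label{prop:integral}
The traces of $\VV$ are algebraic integers.
\end{prop}

\begin{proof}
Suppose not. Then $\VV$ is dense, and Lemma \ref{lem:curve} applies. We have $H^2(\sh Y,\End^0\VV)=0$. So $\dim Q=6g-6+2l$, where $g$ is the genus of $Y/G$ and $l$ is the number of its points with non-scalar inertia.

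If $\dim Q=0$, density forces $(g,l)=(0,3)$. The projective monodromy is then generated by two elements of finite order whose product has finite order. All traces in the group generated by their lifts to $\SL_2$ are integer polynomials in the corresponding three traces. So $\VV$ has integral traces, a contradiction.

Let $\dim Q>0$. Choose a very general unitary $\LL_0\in T$, and let $T'=\LL_0N'$ be the smallest torsion coset containing it. By Proposition \ref{prop:product}, $\VV_Y^\vee$ is a constituent of some $R^mf_*\LL_0$ over $Y^\circ$. The decomposition theorem for unitary local systems on compact K\"ahler manifolds \cite{Moc22} says that $Rf_*\LL_0$ is a sum of shifted simple perverse sheaves. So $\VV_Y^\vee[-m]$ is a direct summand of it. If $d$ is the relative dimension of $f$, the inclusion and the projection give classes
\[\rho\in H^m(X',\VV\otimes\LL_0),\qquad\iota\in H^{2d-m}(X',\VV^\vee\otimes\LL_0^{-1})\]
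with $f_*(\rho\cup\iota)=\mathrm{id}\in H^0(Y,\End\VV_Y)$.

\begin{claim}
For each $\alpha\in\Lie N'$ there is $\beta\in H^1(\sh Y,\End\VV)$ such that cup product with $\alpha-\beta$ is zero on $H^*(X,\VV\otimes\LL_0)$.
\end{claim}

Let $X_2$ be a K\"ahler resolution of the reduced and irreducible space $X'\times_YX'$, with projections $q_1,q_2$. By Theorem \ref{thm:wang} and the minimality of $T'$, the Betti numbers of $q_1^*\LL\otimes q_2^*\LL^{-1}$ are constant for $\LL\in T'$ near $\LL_0$. Hence cup product with $q_1^*\alpha-q_2^*\alpha$ is zero on $H^*(X_2,q_1^*\LL_0\otimes q_2^*\LL_0^{-1})$.

Let $\omega\in H^*(X',\VV\otimes\LL_0)$. The class $q_2^*\iota\cup q_1^*\omega$, contracted over $\VV$, lies in the group just considered. Put $\beta=f_*(\rho\cup\iota\cup\alpha)\in H^1(Y,\End\VV_Y)$. As $f$ is flat, $f^*f_*=q_{1*}q_2^*$. Therefore
\begin{align*}
f^*\beta\cup\omega&=q_{1*}\big(q_2^*(\rho\cup\iota\cup\alpha)\cup q_1^*\omega\big)\\
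&=q_{1*}\big(q_2^*(\rho\cup\iota)\cup q_1^*(\alpha\cup\omega)\big)=\alpha\cup\omega.
\end{align*}
Averaging $\beta$ over $G$ proves the claim.

By Budur--Wang \cite{BW15a}, the formal germ of the jump locus at the irreducible local system $\VV\otimes\LL_0$ is isomorphic to the germ at zero of the cone
\[\big\{\nu\in H^1(X,\End\VV)\ \big|\ \nu\cup\nu=0,\ \dim H^i\big(H^*(X,\VV\otimes\LL_0),\nu\cup\big)\geq k\big\}.\]
As $\LL_0$ is general, the reduced germ is smooth of dimension $\dim N$. The Betti numbers of $\VV\otimes\LL$ are constant along $T$ near $\LL_0$, so the cone contains $\Lie N$. It therefore equals $\Lie N$. The cone also contains $\alpha-\beta$, by the claim and because $\beta\cup\beta\in H^2(\sh Y,\End^0\VV)=0$. Taking traces, we get
\[\Lie N'\subseteq\Lie N+H^1(\sh Y,\CC).\]

Let $P$ be the identity component of $M_B(\sh Y,1)$. We have shown that the coset $TP$ contains $T'$, so its torsion points are Zariski dense. Hence there are $\LL\in T$ and $\MM\in P$ such that $\LL\otimes\MM$ has finite order and $\VV$ is exceptional for $\LL$. Then $\VV_Y^\vee\otimes\MM$ is a constituent of some $R^mf_*(\LL\otimes\MM)$. So it is integral, and all its Galois conjugates are polarizable variations of Hodge structure. By Kronecker's theorem its determinant $\MM^2|_Y$ has finite order. Thus $\VV_Y$ is integral, and so is $\VV$. This is a contradiction.
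\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:torsionQ}, only the case $C=\{\VV\}\times T$ is left. It is enough to find the abelian scheme over a finite \'etale cover of $X$, and then to take its Weil restriction. This is clear when $\VV$ has finite monodromy.

When $\VV$ is dense, we pass to a cover on which $\det\VV$ is trivial and use the construction of Corlette--Simpson \cite{CS08}. Every conjugate of $\VV$ has monodromy in $\mathrm{SU}(2)$ or $\mathrm{SU}(1,1)$, so the trace field $F$ is totally real. The local system is defined over a totally imaginary quadratic extension $K$ of $F$. It preserves a skew-hermitian form $\psi$ and, by Proposition \ref{prop:integral}, an $\sh O_K$-lattice. Rescale $\psi$ by an element of $F$ so that $i\psi$ is positive on the Hodge line at every indefinite embedding. Give that line type $(1,0)$ and its complement type $(0,1)$. At a definite embedding, assign type $(1,0)$ or $(0,1)$ according to the sign of $i\psi$. The result is an integral variation of weight one, polarized by $\tr_{K/\mathbb Q}\psi$. It defines the abelian scheme $a:\sh A\to X$.

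The manifold $\sh A$ is compact K\"ahler, and $\VV[-1]$ is a direct summand of $Ra_*\CC$. So $H^i(X,\VV\otimes\LL)$ is a direct summand of $H^{i+1}(\sh A,a^*\LL)$. By Lemma \ref{lem:summand} and Theorem \ref{thm:wang}, $T$ is a torsion coset.
\end{proof}

\section{Higher rank and open surfaces}\label{sec:ex}

We prove Proposition \ref{prop:sharp}. For $r=2$, the local systems below are essentially those of \cite{LL23}.

Let $E$ be an elliptic curve and $P=\{p\in E^r\mid\sum p_j=0\}$. Over a Zariski open set $P^\circ\subset P$ there is a smooth family of cyclic covers $w^r=h_p$ of $E$, where $\operatorname{div}h_p=\sum[p_j]-r[0]$. For $\LL\in M_B(E,1)$, consider the first cohomology of the fibers with coefficients in $\LL$. Let $\VV_\LL$ be the eigenspace for the character of $w^{-1}$. It is a local system of rank $r$ on $P^\circ$.

\begin{lemma}\label{lem:example}
For general unitary $\LL$, the projective monodromy of $\VV_\LL$ is Zariski dense. It is not constant as a function of $\LL$.
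\end{lemma}

\begin{proof}
The holomorphic part of $\VV_\LL$ is spanned by $\sigma\,dx/w$, where $\sigma$ is a section of $\LL([0])$. This section has a single zero $x_\LL$, which determines $\LL$. The holomorphic part of the dual consists of the forms $\sigma'dx/w^{r-1}$, with $\sigma'$ a section of $\LL^{-1}((r-1)[0])$. The Higgs field is cup product with the Kodaira--Spencer class. In the direction $(a_j)$, it pairs these forms to
\[\sum_ja_j\,\sigma(p_j)\sigma'(p_j)/h_p'(p_j).\]
No nonzero $\sigma'$ vanishes at all the $p_j$, and the residues $\sigma(p_j)\sigma'(p_j)/h_p'(p_j)$ have sum zero. So the Higgs field is an isomorphism $T_pP\to\Hom(H^{1,0},H^{0,1})$ exactly when $x_\LL$ is not one of the $p_j$.

The Lie algebra of the algebraic monodromy group contains the values of the Higgs field and their adjoints, and these generate $\mathfrak{sl}_r$. The degeneracy divisor of the Higgs field depends only on the projective monodromy, and it moves with $\LL$.
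\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $r=2$, let $Y=Y^\circ=P^\circ$, and let $f:X\to Y$ be the family of curves.

For $r\geq3$, take a general complete intersection curve in $P$. It avoids the locus where three of the $p_j$ meet, which has codimension two. The fundamental group of its part in $P^\circ$ surjects onto $\pi_1(P^\circ)$. Pass to a finite cover $Y$ over which the family has a semistable model $f:X\to Y$, with $X$ smooth and projective. Let $Y^\circ$ be the preimage of $P^\circ$. The vanishing cycles lie over circles which enclose two of the $p_j$. Our eigenspace has no cohomology on such a circle, because $e^{4\pi i/r}\neq1$. So every $\VV_\LL$ extends to $Y$.

In both cases $X$ maps to $E$, and we put $\WW_\LL=f^*\VV_\LL^\vee\otimes\LL$. For $\LL$ of finite order, the decomposition theorem gives $H^1(X,\WW_\LL)\neq0$. Such $\LL$ are Zariski dense, so the whole family lies in one component $Z$ of $\ol\Sigma^1_1(X,r)$.

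Let $X^\circ=f^{-1}(Y^\circ)$, and take $\LL$ general. By Lemma \ref{lem:example}, $\End^0\VV_\LL$ is not a constituent of $R^1f_*\CC$. Hence $H^1(X^\circ,\End^0\WW_\LL)=H^1(Y^\circ,\End^0\VV_\LL)$. As $\pi_1(Y^\circ)$ is free, every small deformation of $\WW_\LL$ with the same determinant has the form $f^*\WW\otimes\LL$ on $X^\circ$. Its first cohomology on $X$ injects into
\[H^1(X^\circ,f^*\WW\otimes\LL)=\Hom_{Y^\circ}(\WW^\vee,R^1f_*\LL).\]
This group is nonzero for only finitely many irreducible $\WW$. So $\WW_\LL$ is isolated among the points of $Z$ with its determinant.

Suppose that $Z=D\otimes T$, where we may take $D$ irreducible. The projective monodromy varies on $Z$, so $\dim D>0$. Then every point of $Z$ lies on a positive-dimensional subvariety of $Z$ with constant determinant. This is a contradiction.
\end{proof}

\end{document}
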